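\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dep}{\mathcal{D}}
\newcommand{\pr}{\mathrm{prod}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\title{The sharp exponential rate in the product-state\\ approximation of homogeneous local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Hamiltonian on $n$ qubits whose Pauli terms all have weight $d$. By an argument going back to Lieb, the operator norm of $H$ is at most $3^d$ times its largest absolute expectation in a product state, whatever the value of $n$. Slote, Volberg and Zhang gave examples with ratio of order $(3/\sqrt2)^d$ and asked whether $3^d$ is sharp.

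We show that it is sharp up to a factor $O(d\log d)$. For $K$-level systems we show that the best constant is $(K+1)^{d-1}$ up to a factor polynomial in $d$ and independent of $K$. For Hamiltonians of degree at most $d$ on qubits, we lower the upper bound from $(3+3\sqrt2)^d$ to $(3+2\sqrt2)^d$.

The examples are the weight-$d$ parts of random pure states on $2d$ qubits. Their expectations in all product states are controlled at once by a moment-matching argument from the proof of the dimension-free discrete Remez inequality.
\end{abstract}

\section{Introduction}

Fix $K\ge2$. Let $M_K$ be the algebra of complex $K\times K$ matrices and $M_K^0$ its traceless part. Every $H\in M_K^{\otimes n}$ has a unique expansion
\begin{equation}\label{eq:expansion}
H=\sum_{S\subseteq[n]}H_S,
\end{equation}
where $H_S$ belongs to the tensor product with factor $M_K^0$ at the sites of $S$ and factor $\C I$ at the other sites. Put $\Pi_kH:=\sum_{|S|=k}H_S$. We call $H$ \emph{$d$-homogeneous} if $H=\Pi_dH$, and of \emph{degree at most $d$} if $\Pi_kH=0$ for $k>d$. For qubits ($K=2$), $\Pi_k$ retains the Pauli monomials of weight $k$. A \emph{Hamiltonian} is a Hermitian element of $M_K^{\otimes n}$, and $\|H\|$ is its operator norm.

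Let $\Sph$ be the unit sphere of $\C^K$. For a unit vector $v$ write $P_v:=vv^*$, and for $u\in\Sph^n$ write $P_u:=P_{u_1}\otimes\dots\otimes P_{u_n}$. The \emph{product norm} of $H$ is
\[
\|H\|_{\pr}:=\sup_{u\in\Sph^n}|f_H(u)|,\qquad f_H(u):=\tr(HP_u).
\]
By convexity, it also bounds the expectation of $H$ in any product of density matrices.

We study the least constant $\Gamma(d,K)$ such that
\begin{equation}\label{eq:comparison}
\|H\|\le\Gamma(d,K)\,\|H\|_{\pr}
\end{equation}
for every $n$ and every $d$-homogeneous Hamiltonian $H\in M_K^{\otimes n}$. It measures the worst error one can make by ignoring entanglement when computing extremal energies. Lieb \cite{Lieb} proved $\Gamma(2,2)\le9$, and the same method gives $\Gamma(d,2)\le3^d$; see \cite{BGKT,BSVZ}. In the other direction, Slote, Volberg and Zhang \cite{SVZtight} recently obtained a lower bound of order $(3/\sqrt2)^d$ for even $d$, and raised the question of whether $3^d$ is sharp. Our main result answers it, in every local dimension.

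\begin{theorem}\label{thm:main}
For all $d\ge1$ and $K\ge2$,
\begin{equation}\label{eq:main}
\frac{(K+1)^d}{6\,dK\log(5d)}\;\le\;\Gamma(d,K)\;\le\;\min\{K+1,\,2ed^2\}\,(K+1)^{d-1}.
\end{equation}
The lower bound is witnessed by a Hamiltonian on $n=\lfloor dK/(K-1)\rfloor$ sites.
\end{theorem}

\begin{rem}
For qubits, \eqref{eq:main} reads
\[
\frac{3^d}{12\,d\log(5d)}\le\Gamma(d,2)\le3^d .
\]
In general $\Gamma(d,K)^{1/d}\to K+1$ as $d\to\infty$, and $\Gamma(d,K)$ has exact order $K^{d-1}$ when $d$ is fixed. We do not determine the polynomial factor in $d$. Logarithms are natural throughout.
\end{rem}

The main content of Theorem \ref{thm:main} is the lower bound, and the construction is short. We take a Gaussian vector $g\in(\C^K)^{\otimes n}$ and set
\[
H=\Pi_d(gg^*).
\]
This Hamiltonian has a large expectation in the direction of $g$, and a small one in any given product state. The difficulty is to control all product states together while losing only a polynomial factor.

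For this we use the mechanism behind the discrete Remez inequality of \cite{SVZremez}. There, a point of the polydisk is contracted until its moments can be matched, one coordinate at a time, by a probability measure on the sampling set. Homogeneity then undoes the contraction, at a cost that depends on the degree alone. Here the points are pure states and the matching measures are uniform on small caps. A contraction by $1-1/(2d)$ is enough, so undoing it costs a factor of $2$.

Without homogeneity, a contraction has to be undone by polynomial extrapolation. This leads to our second result, in which $T_d$ is the Chebyshev polynomial of degree $d$.

\begin{theorem}\label{thm:general}
Every Hamiltonian $H\in M_K^{\otimes n}$ of degree at most $d$ satisfies
\begin{equation}\label{eq:general}
\|H\|\le T_d(2K-1)\,\|H\|_{\pr}\le\big(\sqrt K+\sqrt{K-1}\big)^{2d}\,\|H\|_{\pr}.
\end{equation}
The same holds for Hamiltonians with matrix coefficients, and in that class $T_d(2K-1)$ is the best constant.
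\end{theorem}

\noindent Hamiltonians with matrix coefficients are defined in Section \ref{sec:aside}, where Theorem \ref{thm:general} is proved. Theorem \ref{thm:main} is proved in Sections \ref{sec:step1}--\ref{sec:step3}.

\begin{rem}
The examples in \cite{SVZtight} act on exactly $d$ qubits. No such example can reach the base $3$. Indeed, by \eqref{eq:design} below, the mean of $f_H^2$ over $\Sph^n$ is $K^{-n}(K+1)^{-d}\tr(H^2)$ for $d$-homogeneous $H$. Hence
\[
\|H\|\le\big(K^n(K+1)^d\big)^{1/2}\|H\|_{\pr},
\]
and for $K=2$, $n=d$ the ratio is at most $(\sqrt6)^d$. It is therefore essential that each term of our Hamiltonian leaves some of the sites untouched.
\end{rem}

\subsection{Hamiltonians of degree at most $d$}

Let $\Gamma^{\le}(d,K)$ be the least constant in \eqref{eq:comparison} when $H$ is only assumed to have degree at most $d$. The bound recorded in \cite{BSVZ,SVZtight} is $\Gamma^{\le}(d,2)\le(3+3\sqrt2)^d$. The two theorems above give the following.

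\begin{corollary}\label{cor:general}
For all $d\ge1$ and $K\ge2$,
\[
\frac{(K+1)^{d-1}}{6\,d\log(5d)}\le\Gamma^{\le}(d,K)\le\min\big\{T_d(2K-1),\;2ed^2\,T_d(3)\,(K+1)^{d-1}\big\}.
\]
\end{corollary}

So $\Gamma^{\le}(d,K)$ also has exact order $K^{d-1}$ for fixed $d$. For qubits, its exponential rate in $d$ lies between $3$ and $3+2\sqrt2$. We have not determined this rate. Theorem \ref{thm:general} shows that an improvement of the upper bound needs an argument that fails for matrix coefficients.

\subsection{Product-state approximations and discretizations of the operator norm}

Inequality \eqref{eq:comparison} can be read as an approximation guarantee, or as a noncommutative discretization inequality. We describe the earlier work from both sides.

\subsubsection*{Product-state approximations}

Lieb's theorem \cite{Lieb} concerns the classical limit of quantum spin systems. Bravyi, Gosset, K\"onig and Temme \cite{BGKT} extended the constant $9$ to all traceless $2$-local Hamiltonians. They phrased the proof in terms of the depolarizing channel, as we do. For Hamiltonians with positive semidefinite terms, Gharibian and Kempe \cite{GK} obtained the approximation ratio $K^{1-d}$. The exponent $d-1$ in our upper bound has the same origin as theirs: one site of each term can be left unmeasured. We select that site with a random block, as in the one-block decoupling of O'Donnell and Zhao \cite{OZ}.

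Random states are a familiar source of gaps of this kind. Gross, Flammia and Eisert \cite{GFE} showed that they have small overlap with every product state. Bri\"et and Vidick \cite{BV} used the Pauli coefficients of a random rank-one matrix to build multiplayer XOR games with a large quantum advantage. Our construction borrows that idea. What we add is the projection onto a single weight, with $n$ chosen so that this weight is the typical one for a product state.

\subsubsection*{Discretizations of the operator norm}

The inequality of \cite{SVZremez} bounds the supremum of a low-degree polynomial on the polytorus by its supremum on a finite grid, with a constant free of the dimension. It was extended and sharpened in \cite{BKSVZ}. Becker, Slote, Volberg and Zhang \cite{BSVZ} proved an analogue for local Hamiltonians, in which the grid consists of products of Pauli eigenstates. Their constant for $d$-homogeneous Hamiltonians is $3^d$. Theorem \ref{thm:main} shows that no set of product states, finite or not, improves this constant by more than a factor $12\,d\log(5d)$.

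The extrapolation in Theorem \ref{thm:general} follows the one used by Eskenazis and Ivanisvili \cite[Theorem 1]{EI} for the heat semigroup on the Hamming cube.

\section{The Proof}

We write $\sigma$ for the unitarily invariant probability measure on $\Sph$, and $\sigma^n$ for its $n$-fold product. For real $t$, the depolarizing map on $M_K$ is
\[
\Dep_t(A):=tA+(1-t)\frac{\tr A}{K}\,I .
\]
It is self-adjoint for the Hilbert--Schmidt inner product, it satisfies $\Dep_s\Dep_t=\Dep_{st}$, and
\begin{equation}\label{eq:multiplier}
\Dep_t^{\otimes n}H=\sum_{S}t^{|S|}H_S .
\end{equation}
The projections $\Pi_k$ are orthogonal for the same inner product, and they preserve Hermitian matrices.

The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item[] Step 1. Bound $\|H\|_{\pr}$ by an exponential moment of $f_H$.
\item[] Step 2. Apply this bound to a random Hamiltonian, which gives the lower bound.
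\item[] Step 3. Prove the upper bound.
\end{itemize}

\subsection{Step 1}\label{sec:step1}

\begin{prop}[Product norm bounded by an exponential moment]\label{prop:moment}
Let $H\in M_K^{\otimes n}$ be a $d$-homogeneous Hamiltonian, $d\ge1$. For every $s>0$,
\[
\exp\Big(\frac s2\,\|H\|_{\pr}\Big)\le(2d)^{n(K-1)}\int_{\Sph^n}2\cosh\big(sf_H(v)\big)\,d\sigma^n(v).
\]
\end{prop}

The proof rests on a one-site moment-matching lemma, which plays the role of the corresponding lemma in Step 1 of \cite{SVZremez}.

\begin{lemma}\label{lem:cap}
Let $u\in\Sph$ and $0<\delta<1$. There is a probability measure $\mu_u$ on $\Sph$ such that
\[
\mu_u\le\delta^{-(K-1)}\sigma\qquad\text{and}\qquad\int P_v\,d\mu_u(v)=\Dep_{1-\delta}(P_u).
\]
\end{lemma}

\begin{proof}
Under $\sigma$, the vector of squared moduli of the coordinates of $v$ in an orthonormal basis is uniform on the simplex. So $X(v):=1-|\langle u,v\rangle|^2$ satisfies
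\[
\sigma\{X\le x\}=x^{K-1},\qquad0\le x\le1 .
\]
Let $\mu_u$ be $\sigma$ conditioned on the cap $\{X\le\delta\}$. The cap has measure $\delta^{K-1}$, which gives the first assertion. Also $\int X\,d\mu_u=\delta(K-1)/K$.

The matrix $B=\int P_v\,d\mu_u(v)$ commutes with every unitary that preserves the line $\C u$. Hence $B=\alpha P_u+\beta(I-P_u)$ for some scalars $\alpha,\beta$. We have
\[
\alpha=\langle u,Bu\rangle=1-\frac{\delta(K-1)}{K},
\]
and $\tr B=1$ then forces $\beta=\delta/K$. Thus $B=(1-\delta)P_u+\delta I/K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Choose $u\in\Sph^n$ with $|f_H(u)|=\|H\|_{\pr}$. Apply Lemma \ref{lem:cap} at each site with $\delta=1/(2d)$, and let $\mu=\mu_{u_1}\times\dots\times\mu_{u_n}$. By independence of the sites and \eqref{eq:multiplier},
\[
\int f_H\,d\mu=\tr\big(H\,\Dep_{1-\delta}^{\otimes n}(P_u)\big)=\tr\big(\Dep_{1-\delta}^{\otimes n}(H)\,P_u\big)=(1-\delta)^df_H(u).
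\]
Since $(1-\delta)^d\ge1-d\delta=1/2$, we get $\frac12\|H\|_{\pr}\le|\int f_H\,d\mu|$. Now use $e^{|x|}\le2\cosh x$ and Jensen's inequality:
\[
\exp\Big(\frac s2\,\|H\|_{\pr}\Big)\le2\cosh\Big(s\int f_H\,d\mu\Big)\le\int2\cosh(sf_H)\,d\mu .
\]
Finally, $\mu\le(2d)^{n(K-1)}\sigma^n$.
\end{proof}

\subsection{Step 2}\label{sec:step2}

Let $n\ge d\ge1$ and $N:=K^n$. Let $g\in(\C^K)^{\otimes n}$ have independent standard complex Gaussian coordinates, normalized by $\E|g_j|^2=1$. The law of $g$ is unitarily invariant. So if $B$ is Hermitian with eigenvalues $\lambda_1,\dots,\lambda_N$, then
\begin{equation}\label{eq:exponentials}
\langle g,Bg\rangle\quad\text{has the law of}\quad\sum_{j=1}^N\lambda_j\xi_j,
\end{equation}
where the $\xi_j$ are independent exponential random variables of mean $1$. In particular $\langle g,Bg\rangle$ has mean $\tr B$ and variance $\|B\|_{\HS}^2:=\tr(B^2)$.

\begin{defn}
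Put
\[
H:=\Pi_d(gg^*),\qquad b:=\binom nd\frac{(K-1)^d}{K^n}.
\]
\end{defn}

The matrix $H$ is a $d$-homogeneous Hamiltonian. The number $b$ is the probability that a binomial variable with parameters $n$ and $1-1/K$ equals $d$.

We need two properties of $H$. Property A says that its operator norm is at least of order $(K+1)^db$ on average. Property B says that its expectation in a fixed product state has size $\sqrt b$, with exponential tails. We then choose $n$ so that $b$ is only polynomially small.

\subsubsection{Property A: a large operator norm}

\begin{prop}[Property A]\label{prop:A}
We have $\E\|H\|\ge\frac23(K+1)^d\,b$.
\end{prop}

\begin{proof}
The range of $\Pi_d$ has dimension
\[
m=\binom nd(K^2-1)^d=N(K+1)^d\,b .
\]
Choose a Hilbert--Schmidt orthonormal basis $B_1,\dots,B_m$ of this range consisting of Hermitian matrices. They are traceless because $d\ge1$. By \eqref{eq:exponentials},
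\[
\E\|\Pi_d(gg^*)\|_{\HS}^2=\sum_{i=1}^m\E\langle g,B_ig\rangle^2=m .
\]

Write $g=|g|\psi$. The unit vector $\psi$ is independent of $|g|$, and $\E|g|^2=N$, $\E|g|^4=N(N+1)$. Hence
\[
\E\|\Pi_dP_\psi\|_{\HS}^2=\frac{m}{N(N+1)} .
\]
As $\Pi_d$ is an orthogonal projection,
\[
\|H\|\ge\tr(HP_\psi)=|g|^2\tr\big((\Pi_dP_\psi)P_\psi\big)=|g|^2\,\|\Pi_dP_\psi\|_{\HS}^2 .
\]
Taking expectations gives
\[
\E\|H\|\ge\frac m{N+1}=\frac N{N+1}(K+1)^d\,b,
\]
and $N\ge2$.
\end{proof}

\subsubsection{Property B: small expectations in product states}

\begin{prop}[Property B]\label{prop:B}
For every $u\in\Sph^n$ and every real $s$ with $|s|\le1/(2b)$,
\[
\E\exp\big(sf_H(u)\big)\le\exp(s^2b).
\]
\end{prop}

\begin{proof}
Since $\Pi_d$ is self-adjoint, $f_H(u)=\langle g,Ag\rangle$ with
\[
A:=\Pi_dP_u=\sum_{|S|=d}A_S,\qquad A_S=\bigotimes_{j\in S}\Big(P_{u_j}-\frac IK\Big)\otimes\bigotimes_{j\notin S}\frac IK .
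\]
The matrix $P_{u_j}-I/K$ is traceless. Its operator norm and its squared Hilbert--Schmidt norm both equal $1-1/K$. For $I/K$, these two quantities both equal $1/K$. Therefore
\[
\|A_S\|=\|A_S\|_{\HS}^2=\Big(1-\frac1K\Big)^dK^{-(n-d)}=\frac{(K-1)^d}{K^n}.
\]
The $A_S$ are traceless and mutually orthogonal. So the eigenvalues $\lambda_j$ of $A$ satisfy
\[
\sum_j\lambda_j=0,\qquad\sum_j\lambda_j^2=b,\qquad\max_j|\lambda_j|\le b,
\]
the last by the triangle inequality.

For $|s|\le1/(2b)$ we have $|s\lambda_j|\le1/2$. Recall that $-x-\log(1-x)\le x^2$ for $|x|\le1/2$. By \eqref{eq:exponentials},
\[
\log\E\exp\big(sf_H(u)\big)=-\sum_j\log(1-s\lambda_j)=\sum_j\big(-s\lambda_j-\log(1-s\lambda_j)\big)\le s^2b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Take $n=\lfloor dK/(K-1)\rfloor$. Then
\begin{equation}\label{eq:choice}
d\le n\le2d,\qquad n(K-1)\le dK,\qquad d<(n+1)\frac{K-1}K<d+1 .
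\end{equation}
Let $b_k=\binom nk(K-1)^kK^{-n}$ for $0\le k\le n$, so that $b=b_d$ and $\sum_kb_k=1$. The ratio
\[
\frac{b_k}{b_{k-1}}=\frac{(K-1)(n-k+1)}{k}
\]
is at least $1$ exactly when $k\le(n+1)(K-1)/K$. By \eqref{eq:choice}, $b_d$ is the largest of the $b_k$. Thus
\begin{equation}\label{eq:b}
b\ge\frac1{n+1}\ge\frac1{3d}.
\end{equation}

Apply Proposition \ref{prop:moment} with $s=1/(2b)$ and take expectations. Jensen's inequality, Fubini's theorem and Property B give
\[
\exp\Big(\frac{\E\|H\|_{\pr}}{4b}\Big)\le\E\exp\Big(\frac{\|H\|_{\pr}}{4b}\Big)\le2\,(2d)^{n(K-1)}\exp\Big(\frac1{4b}\Big).
\]
Take logarithms and use \eqref{eq:choice} and \eqref{eq:b}:
\[
\frac{\E\|H\|_{\pr}}{4b}\le dK\log(2d)+\log2+\frac{3d}4\le dK\log(5d).
\]
In the last step we used $K\ge2$, $d\ge1$ and $\frac12\log2+\frac38<\log\frac52$.

Together with Property A, this yields
\[
\E\|H\|\ge\frac23(K+1)^d\,b\ge\frac{(K+1)^d}{6\,dK\log(5d)}\;\E\|H\|_{\pr}.
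\]
The coefficients of $H$ are polynomials in the real and imaginary parts of $g$, and they do not all vanish identically. So $H\ne0$ almost surely. Hence some nonzero realization of $H$ has $\|H\|/\|H\|_{\pr}$ at least equal to the left side of \eqref{eq:main}.
\end{proof}

\subsection{Step 3}\label{sec:step3}

The upper bounds use a second moment-matching identity. If $F$ is the flip on $\C^K\otimes\C^K$, then $\int P_v\otimes P_v\,d\sigma=(I+F)/(K(K+1))$. Equivalently,
\begin{equation}\label{eq:design}
K\int\tr(AP_v)\,P_v\,d\sigma(v)=\frac{A+\tr(A)I}{K+1}=\Dep_{1/(K+1)}(A),\qquad A\in M_K .
\end{equation}

The bound $\Gamma(d,K)\le(K+1)^d$ is Lieb's argument, which we recall. By \eqref{eq:multiplier} and \eqref{eq:design}, a $d$-homogeneous Hamiltonian satisfies
\[
(K+1)^{-d}H=K^n\int f_H(v)\,P_v\,d\sigma^n(v).
\]
Since $P_v\ge0$ and $K^n\int P_v\,d\sigma^n=I$, the right side lies between $-\|H\|_{\pr}I$ and $\|H\|_{\pr}I$.

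To save a factor of $K+1$ we use the inequality of the Markov brothers; see \cite[Chapter 5]{BE}. On the interval $[0,1]$ it says that a real polynomial $p$ of degree at most $d$ satisfies
\begin{equation}\label{eq:markov}
|p^{(k)}(0)|\le2^k\,T_d^{(k)}(1)\,\sup_{[0,1]}|p|,\qquad0\le k\le d .
\end{equation}
For $k=1$ the constant is $2d^2$.

\begin{prop}\label{prop:upper}
Every $d$-homogeneous Hamiltonian with $d\ge1$ satisfies
\[
\|H\|\le2ed^2\,(K+1)^{d-1}\,\|H\|_{\pr}.
\]
\end{prop}

\begin{proof}
Fix a unit vector $\psi\in(\C^K)^{\otimes n}$ and a set $R\subseteq[n]$, and put $Q=[n]\setminus R$. Let
\[
H^R:=\sum_{|S\cap R|=1}H_S .
\]
We measure the sites of $Q$. For $v\in\Sph^Q$, write the partial trace
\[
K^{|Q|}\tr_Q\big((P_v\otimes I)P_\psi\big)=w(v)\,\rho^v,
\]
where $w(v)\ge0$ and $\rho^v$ is a density matrix on the sites of $R$. Then $w$ is a probability density with respect to $\sigma^Q$. By \eqref{eq:design},
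\begin{equation}\label{eq:measured}
\int w(v)\,P_v\otimes\rho^v\,d\sigma^Q(v)=\big(\Dep_{1/(K+1)}^{\otimes Q}\otimes\mathrm{id}\big)(P_\psi).
\end{equation}

Let $\rho_j^v$ be the marginal of $\rho^v$ at the site $j\in R$, and define
\[
p(s):=\int w(v)\,\tr\Big[H\Big(P_v\otimes\bigotimes_{j\in R}\Dep_s(\rho_j^v)\Big)\Big]\,d\sigma^Q(v).
\]
For $0\le s\le1$, this is an average of expectations of $H$ in products of density matrices. Hence $|p(s)|\le\|H\|_{\pr}$ on $[0,1]$.

The term $H_S$ contributes a multiple of $s^{|S\cap R|}$ to $p(s)$. So $p$ is a real polynomial of degree at most $d$, and its linear coefficient comes from $H^R$. Each term of $H^R$ acts nontrivially on just one site of $R$, so it has the same expectation in $P_v\otimes\bigotimes_j\rho_j^v$ as in $P_v\otimes\rho^v$. It also acts on exactly $d-1$ sites of $Q$. Therefore \eqref{eq:measured} gives
\[
p'(0)=\int w(v)\,\tr\big[H^R(P_v\otimes\rho^v)\big]\,d\sigma^Q(v)=(K+1)^{-(d-1)}\langle\psi,H^R\psi\rangle .
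\]
By \eqref{eq:markov} with $k=1$, and since $\psi$ was arbitrary,
\[
\|H^R\|\le2d^2(K+1)^{d-1}\|H\|_{\pr}.
\]

Now put each site in $R$ independently with probability $1/d$. A set of size $d$ meets $R$ in exactly one point with probability $\theta=(1-1/d)^{d-1}\ge1/e$, where $\theta=1$ if $d=1$. Thus $\E H^R=\theta H$, and $\|H\|\le e\,\E\|H^R\|$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Aside: Hamiltonians with matrix coefficients}\label{sec:aside}

A \emph{Hamiltonian with matrix coefficients} is a Hermitian element $H$ of $M_K^{\otimes n}\otimes M_r$, for some $r\ge1$. Its degree is computed from \eqref{eq:expansion} on the first $n$ factors only. For $\rho\in M_K^{\otimes n}$, let $H[\rho]\in M_r$ be the partial trace of $H(\rho\otimes I)$ over those factors, and put
\[
\|H\|_{\pr}:=\sup_{u\in\Sph^n}\big\|H[P_u]\big\| .
\]
The case $r=1$ is the one considered so far.

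\begin{proof}[Proof of Theorem \ref{thm:general}]
For $-1/(K-1)\le s\le1$ and $v\in\Sph$, the matrix $\Dep_s(P_v)$ is a density matrix. Put $t=s/(K+1)$, so that $t$ ranges over
\[
J=\Big[-\frac1{K^2-1},\;\frac1{K+1}\Big].
\]
Since $\Dep_t=\Dep_{1/(K+1)}\Dep_s$, identity \eqref{eq:design} gives
\[
\big(\Dep_t^{\otimes n}\otimes\mathrm{id}\big)(H)=K^n\int P_v\otimes H\big[\Dep_s^{\otimes n}(P_v)\big]\,d\sigma^n(v).
\]
By convexity, the Hermitian matrix $H[\Dep_s^{\otimes n}(P_v)]$ has norm at most $\|H\|_{\pr}$. As in Lieb's argument, it follows that the left side has norm at most $\|H\|_{\pr}$.

For a unit vector $\psi$, the function
\[
p(t)=\big\langle\psi,(\Dep_t^{\otimes n}\otimes\mathrm{id})(H)\,\psi\big\rangle
\]
is therefore a real polynomial of degree at most $d$ that is bounded by $\|H\|_{\pr}$ on $J$. Chebyshev's inequality \cite[Chapter 5]{BE} states that $|q(x)|\le T_d(x)\sup_{[-1,1]}|q|$ for $x\ge1$ and $\deg q\le d$. The increasing affine map from $J$ onto $[-1,1]$ sends the point $1$ to $2K-1$. Hence
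\[
|\langle\psi,H\psi\rangle|=|p(1)|\le T_d(2K-1)\,\|H\|_{\pr}.
\]
The second inequality in \eqref{eq:general} follows from $T_d(x)\le(x+\sqrt{x^2-1})^d$ for $x\ge1$.

It remains to prove optimality. Take $M_r=M_K^{\otimes n}$. Let $\Phi_j$ be the projection onto the vector $K^{-1/2}\sum_ae_a\otimes e_a$, acting on site $j$ and on the $j$-th factor of $M_r$. Put
\[
h_j=2K\Phi_j-I,\qquad h=\frac1n\sum_{j=1}^nh_j,\qquad H=T_d(h).
\]
Then $H$ has degree at most $d$. The $h_j$ commute and have a common eigenvector with eigenvalue $2K-1$. So $\|H\|\ge T_d(2K-1)$.

For $u\in\Sph^n$, we have $h_j[P_u]=y_j$, where $y_j$ acts as $2P_{\bar u_j}-I$ on the $j$-th factor of $M_r$. In particular $\|y_j\|=1$. If $j_1,\dots,j_k$ are distinct, then
\[
(h_{j_1}\cdots h_{j_k})[P_u]=y_{j_1}\cdots y_{j_k}.
\]
In the expansion of $h^k$, the words with a repeated index make up a fraction at most $k^2/n$, and every word has norm at most $(2K-1)^k$. Consequently
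\[
\Big\|H[P_u]-T_d\Big(\frac1n\sum_{j=1}^ny_j\Big)\Big\|\le\frac{C(d,K)}n,
\]
uniformly in $u$. The average of the $y_j$ is a Hermitian contraction, so $\|H\|_{\pr}\le1+C(d,K)/n$. Letting $n\to\infty$ shows that the constant $T_d(2K-1)$ cannot be lowered.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
The lower bound follows from Theorem \ref{thm:main}, and the first upper bound from Theorem \ref{thm:general}. For the second upper bound, let $H\in M_K^{\otimes n}$ be a Hamiltonian of degree at most $d$ and let $u\in\Sph^n$. The polynomial
\[
s\mapsto\tr\big(H\,\Dep_s^{\otimes n}(P_u)\big)=\sum_{k=0}^ds^kf_{\Pi_kH}(u)
\]
is bounded by $\|H\|_{\pr}$ on $[0,1]$. By \eqref{eq:markov} and Taylor's formula,
\[
\sum_{k=0}^d\|\Pi_kH\|_{\pr}\le\sum_{k=0}^d\frac{2^k\,T_d^{(k)}(1)}{k!}\,\|H\|_{\pr}=T_d(3)\,\|H\|_{\pr}.
\]
Now apply Proposition \ref{prop:upper} to each $\Pi_kH$ with $k\ge1$, note that $\|\Pi_0H\|=\|\Pi_0H\|_{\pr}$, and sum over $k$.
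\end{proof}

\end{document}
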